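\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\Zarmin}{\Zar_{\mathrm{min}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Noetherian Zariski spaces]{An elementary proof of the characterization of Noetherian Zariski spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Spirito's description of the domains $D$ and fields $L\supseteq D$ for which the Zariski space $\Zar(L|D)$, or its subspace $\Zarmin(L|D)$ of minimal elements, is Noetherian. The proof uses only textbook valuation theory.
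\end{abstract}

\maketitle

\section{Introduction}
The valuation rings of a field $L$ that contain a given subring $D$ form a topological space, the \emph{Zariski space} $\Zar(L|D)$. Like the prime spectrum of a ring, it is always compact \cite[Chapter VI, Theorem 40]{ZS}, and in fact spectral \cite{DFF,FFL}. It is, however, seldom Noetherian, even when $D$ is a Noetherian ring.

Spirito found many non-compact subspaces of the Zariski space in \cite{Sp16}, and in \cite{Sp19} he determined exactly when $\Zar(L|D)$ is Noetherian. Suppose that $D$ is integrally closed in $L$ and is not a field. Then the conditions are that $L$ is the quotient field of $D$, that $\Spec(D)$ is Noetherian, and that each localization of $D$ at a maximal ideal is a pseudo-valuation domain whose residue field extension has a Noetherian Zariski space. For the space $\Zarmin(L|D)$ of minimal elements, one replaces $\Spec(D)$ by $\Max(D)$.

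The hardest step is to show that the localizations are pseudo-valuation domains \cite[Theorem 5.8]{Sp19}. The original proof, which is the only one we know of, uses Kronecker function rings and a finiteness result for treed domains to cover the Zariski space by finitely many sets, each consisting of the rings comparable with a fixed one. It then reduces these sets to one through a localization theorem of Heinzer. It concludes by passing to a residue field, where it relies on the non-compactness results of \cite{Sp16}; these come from the theory of semistar operations.

In this paper we prove the whole characterization without these tools. The main observation is that, if an integrally closed local domain is not a pseudo-valuation domain, then there are elements $x,y$ such that the ratio $v(y)/v(x)$ takes every positive integer value as $v$ ranges over the minimal valuations that are positive on $x$. This gives an explicit infinite ascending chain of open sets (Lemma \ref{lemma:chain}). The same chain bounds the transcendence degree when $D$ is a field (Proposition \ref{prop:trdeg2}) and shows that $L$ is the quotient field of $D$ when it is not (Theorem \ref{teor:local}). The passage from local to global is a Noetherian induction, which applies to any subspace of the Zariski space and so treats $\Zar$ and $\Zarmin$ together (Proposition \ref{prop:induction}).

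Theorems \ref{teor:local}, \ref{teor:global} and \ref{teor:main} below contain, respectively, Theorem 5.8, Theorem 5.11 and Corollary 5.12 of \cite{Sp19}. In Section \ref{sect:field} we also reprove the criterion for field extensions of transcendence degree $1$, with a small correction that does not affect those three results. References to \cite{Sp19} are to its arXiv version.

\section{Background}
Throughout, $D$ is an integral domain with quotient field $K$, and $L$ is a field containing $D$.

\subsection{The Zariski space}
We write $\mm_V$ for the maximal ideal of a valuation ring $V$. The sets
\begin{equation*}
\B(x_1,\ldots,x_n):=\{V\in\Zar(L|D)\mid x_1,\ldots,x_n\in V\}\qquad(x_i\in L)
\end{equation*}
are a basis of open sets of $\Zar(L|D)$. The subspace of the rings that are minimal under inclusion is $\Zarmin(L|D)$; when $L=K$, we write $\Zar(D)$ and $\Zarmin(D)$. The intersection of a chain of valuation rings of $L$ is a valuation ring of $L$, so by Zorn's lemma each element of $\Zar(L|D)$ contains a minimal one.

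The \emph{center} of $V\in\Zar(L|D)$ is the prime ideal $\gamma(V):=\mm_V\cap D$. The map $\gamma\colon\Zar(L|D)\longrightarrow\Spec(D)$ is continuous, because a nonzero $s\in D$ lies outside $\gamma(V)$ exactly when $V\in\B(s^{-1})$.

We use three classical facts \cite[Theorems 10.1, 10.2 and 10.4]{Mat}.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V:exist} Every prime ideal of a subring $A$ of a field is the center of some valuation ring of that field containing $A$.
\item\label{V:int} The intersection of the elements of $\Zar(L|D)$ is the integral closure of $D$ in $L$.
\item\label{V:comp} For valuation rings $V,W$ of $L$, we have $W\subseteq V$ if and only if $\mm_V\subseteq\mm_W$. The map $W\mapsto W/\mm_V$ is an order isomorphism from the valuation rings of $L$ contained in $V$ onto the valuation rings of $V/\mm_V$.
\end{enumerate}
If $V\in\Zar(L|D)$ has center $P$, the last map restricts to an order isomorphism
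\begin{equation}\label{eq:residue}
\{W\in\Zar(L|D)\mid W\subseteq V\}\simeq\Zar(V/\mm_V\,|\,D/P).
\end{equation}
This is also a homeomorphism: for $x\in V$ the set $\B(x)$ corresponds to $\B(x+\mm_V)$, and for $x\notin V$ it misses the left-hand side.

\begin{lemma}\label{lemma:center}
The map $\gamma$ sends $\Zar(L|D)$ onto $\Spec(D)$ and $\Zarmin(L|D)$ onto $\Max(D)$. For $M\in\Max(D)$, both $\Zarmin(L|D)\cap\gamma^{-1}(M)$ and $\Zarmin(L|D_M)$ are equal to the set of minimal elements of $\gamma^{-1}(M)$.
\end{lemma}
\begin{proof}
By \ref{V:exist}, $\gamma$ is surjective. Suppose that $V$ has center $P$, and let $M\supseteq P$ be a maximal ideal. Applying \ref{V:exist} to $M/P$ and using \eqref{eq:residue}, we find $W\subseteq V$ with center $M$. Hence the center of a minimal valuation ring is a maximal ideal.

Now let $M$ be any maximal ideal. What we just proved, applied to $D_M$, gives the first of the inclusions
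\begin{equation*}
\Zarmin(L|D_M)\subseteq\gamma^{-1}(M)\subseteq\Zar(L|D_M)\subseteq\Zar(L|D).
\end{equation*}
By \ref{V:comp}, the nonempty set $\gamma^{-1}(M)$ is closed under passing to smaller elements of $\Zar(L|D)$. The remaining claims follow.
\end{proof}

\subsection{Noetherian spaces}
A space is \emph{Noetherian} if it has no infinite strictly ascending chain of open sets. The property passes to subspaces, to continuous images and to finite unions of subspaces. Looking at descending chains of closed sets, one sees that a space is Noetherian as soon as all its proper closed subsets are. A Noetherian Hausdorff space is finite: all its subsets are compact, hence closed, so it is both discrete and compact.

\subsection{Pseudo-valuation domains}
A local domain $D$ with maximal ideal $M$ is a \emph{pseudo-valuation domain} (\emph{PVD}) if $M=\mm_V$ for some $V\in\Zar(D)$. By \ref{V:comp} this $V$ is unique; it is called the \emph{associated} valuation ring, and we call $D/M\subseteq V/M$ the \emph{residue field extension} of $D$. These rings were introduced by Hedstrom and Houston \cite{HH}, where several equivalent definitions can be found.

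\section{An example and a criterion}
Let $F$ be a field, and consider the monomial valuations $v_n$ of the rational function field $F(x,y)$ with $v_n(x)=1$ and $v_n(y)=n$. The element $x^j/y$ has nonnegative value for $v_1,\ldots,v_j$ and for no other $v_n$, so these valuations form a non-compact set. Only the ratios $v_n(y)/v_n(x)$ matter here, and this gives the following criterion.

\begin{lemma}\label{lemma:chain}
Let $x,y\in L\setminus\{0\}$. Suppose that, for every $n\geq 1$, there is a $V_n\in\Zarmin(L|D)$ such that $y$ and $x^n/y-1$ belong to $\mm_{V_n}$. Then $\Zarmin(L|D)$ is not Noetherian.
\end{lemma}
\begin{proof}
Let $v_n$ be the valuation of $V_n$. Since $x^n/y$ is a unit of $V_n$, we have $nv_n(x)=v_n(y)>0$. Thus $v_n(x^j/y)=(j-n)v_n(x)$ is nonnegative exactly when $j\geq n$. Therefore $V_n$ belongs to the open set $U_n:=\B(x/y)\cup\cdots\cup\B(x^n/y)$ but to no earlier $U_j$, and the traces of the $U_n$ on $\Zarmin(L|D)$ are strictly increasing.
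\end{proof}

\section{Field extensions}\label{sect:field}
Let $F$ be a subfield of $L$. If $L$ is algebraic over $F$, then $\Zar(L|F)=\{L\}$ by \ref{V:int}. The next two propositions deal with the other cases.

\begin{prop}\label{prop:trdeg2}
If $\trdeg_FL\geq 2$, then neither $\Zarmin(L|F)$ nor $\Zar(L|F)$ is Noetherian.
\end{prop}
\begin{proof}
Take $x,y\in L$ algebraically independent over $F$. For each $n\geq 1$, the elements $y$ and $x^n/y-1$ are algebraically independent as well, so they generate a maximal ideal of $F[y,x^n/y-1]$. By \ref{V:exist} they lie in the maximal ideal of some $V_n\in\Zar(L|F)$, and by \ref{V:comp} we may shrink $V_n$ to a minimal element. Now apply Lemma \ref{lemma:chain}.
\end{proof}

Call $V\in\Zar(L|F)$ a \emph{pole} of $x\in L$ if $x\notin V$.

\begin{prop}\label{prop:trdeg1}
If $\trdeg_FL=1$, the following conditions are equivalent:
\begin{enumerate}[(i)]
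\item\label{t:zar} $\Zar(L|F)$ is Noetherian;
\item\label{t:min} $\Zarmin(L|F)$ is Noetherian;
\item\label{t:poles} each element of $L$ has finitely many poles;
\item\label{t:every} for all $X\in L$ transcendental over $F$, each element of $\Zar(F(X)|F)$ has finitely many extensions to $L$;
\item\label{t:some} for some $X\in L$ transcendental over $F$, each element of $\Zar(F(X)|F)$ has finitely many extensions to $L$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $L$ is algebraic over a rational function field in one variable, the value group of every $V\in\Zar(L|F)\setminus\{L\}$ embeds in $\Q$. All these rings thus have rank one, so they are pairwise incomparable, and hence minimal.

\ref{t:zar} $\Longrightarrow$ \ref{t:min} and \ref{t:every} $\Longrightarrow$ \ref{t:some} are clear.

\ref{t:min} $\Longrightarrow$ \ref{t:poles}. The poles of $x$ form a Noetherian space, so it suffices to show that this space is Hausdorff. Let $V\neq W$ be poles of $x$, and take $a\in V\setminus W$. As $W$ has rank one, $x/a^n\in W$ for some $n\geq 1$. Then $\B(a^n)$ and $\B(x/a^n)$ are neighborhoods of $V$ and $W$ whose intersection lies in $\B(x)$, and so contains no pole of $x$.

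\ref{t:poles} $\Longrightarrow$ \ref{t:zar}. Every basic open set is cofinite, so every proper closed set is finite.

\ref{t:poles} $\Longrightarrow$ \ref{t:every}. The only extension of $F(X)$ is $L$. The extensions of any other $W\in\Zar(F(X)|F)$ are poles of any fixed $x\in F(X)\setminus W$.

\ref{t:some} $\Longrightarrow$ \ref{t:poles}. Let $V$ be a pole of $x$. Since $V$ is integrally closed, $V\cap F(X)$ is a pole of some coefficient of the minimal polynomial of $x$ over $F(X)$. A rational function has finitely many poles in $\Zar(F(X)|F)$; this leaves finitely many choices for $V\cap F(X)$, and hence for $V$.
\end{proof}

In particular, for every field extension, $\Zar(L|F)$ is Noetherian if and only if $\Zarmin(L|F)$ is.

We close the section by comparing Proposition \ref{prop:trdeg1} with \cite[Proposition 4.2]{Sp19}; this discussion is not used later. The integral closure $T_X$ of $F[X]$ in $L$ is a Pr\"ufer domain \cite[Theorem 22.3]{Gil}, so the center map is a homeomorphism from $\B(X)=\Zar(T_X)$ onto $\Spec(T_X)$ \cite[Proposition 2.2]{DFF}. Moreover, $\Zar(L|F)=\B(X)\cup\B(X^{-1})$. Hence the conditions above hold if and only if $\Spec(T_X)$ is Noetherian for every transcendental $X$, and also if and only if $\Spec(T_X)$ and $\Spec(T_{X^{-1}})$ are both Noetherian for one such $X$.

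In condition (vi) of \cite[Proposition 4.2]{Sp19}, only one ring $T_X$ is required to have Noetherian spectrum. This is not enough, and for the same reason the pole of $X$ must be included in \ref{t:some}. Indeed, let $W_\infty$ be the pole of $X$ in $\Zar(\Q(X)|\Q)$, and list the other nontrivial elements of this space as $W_1,W_2,\ldots$. Put $L_0:=\Q(X)$ and $L_n:=L_{n-1}(\sqrt{a_n})$. Here $a_n\in L_{n-1}$ is chosen, by weak approximation, to be a uniformizer at each extension of $W_1,\ldots,W_n$ to $L_{n-1}$, and to have residue $1$ at each extension of $W_\infty$. In $L_n$ the former are totally ramified, while the latter split. Thus each $W_i$ has finitely many extensions to $L:=\bigcup_nL_n$, but $W_\infty$ has infinitely many, and $\Zar(L|\Q)$ is not Noetherian. On the other hand, the argument for \ref{t:some} $\Longrightarrow$ \ref{t:poles} shows that each element of $L$ has finitely many poles in $\B(X)$, so $\Spec(T_X)\simeq\B(X)$ is Noetherian.

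\section{The domain case}
We begin with local domains. Two ingredients of the next proof are classical, although we prove them on the spot. The condition \eqref{eq:HH} is Hedstrom and Houston's criterion for a PVD \cite[Section 1]{HH}. The existence of a valuation ring in which $u$ has residue $1$, when neither $u$ nor $u^{-1}$ lies in $D$, is a weak form of Seidenberg's lemma \cite[Theorem 6]{Sei}; that lemma is applied to a different question on the Zariski space in \cite[Section 5]{Sp22}.

\begin{teor}\label{teor:local}
Let $D$ be a local domain that is integrally closed in $L$, and suppose that $\Zarmin(L|D)$ is Noetherian. Then $D$ is a PVD. If $D$ is not a field, then also $L=K$.
\end{teor}
\begin{proof}
A field is a PVD, so we may assume that the maximal ideal $M$ of $D$ is nonzero. We claim that
\begin{equation}\label{eq:HH}
x^{-1}M\subseteq M\quad\text{for every }x\in L\setminus D.
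\end{equation}
Let $x\in L\setminus D$ and $y\in M$, and suppose that $y/x\notin D$. Fix $n\geq 1$ and put $u:=x^n/y$. Since $D$ is integrally closed in $L$, it contains neither
\begin{equation*}
x^n=yu\qquad\text{nor}\qquad(y/x)^n=y^{n-1}u^{-1}.
\end{equation*}
Hence it contains neither $u$ nor $u^{-1}$. It follows that $d:=1/(u-1)$ is not in $D$: otherwise $d$ or $d+1$ would be a unit of the local ring $D$, and $u=(d+1)/d$ or its inverse would lie in $D$. By \ref{V:int}, there is a $V_n\in\Zar(L|D)$, which we may take minimal, with $d\notin V_n$; that is, $x^n/y-1\in\mm_{V_n}$. Also $y\in\mm_{V_n}$, because $V_n$ has center $M$ by Lemma \ref{lemma:center}. As $n$ was arbitrary, this contradicts Lemma \ref{lemma:chain}. Thus $y/x\in D$. It is not a unit of $D$, since $x=y\cdot(y/x)^{-1}$ is not in $D$; this proves \eqref{eq:HH}.

Consider the ring $V:=\{z\in L\mid zM\subseteq M\}$. It contains $D$ and, by \eqref{eq:HH}, the inverse of every element of $L\setminus D$; so it is a valuation ring of $L$, and $M$ is a proper ideal of it. If $z\in\mm_V$ is nonzero, then $z^{-1}\notin V$, so $z$ lies in $D$ and is not a unit there. Hence $\mm_V=M$. Finally, for any nonzero $y\in M$ we have $V\subseteq y^{-1}M\subseteq K$. Therefore $L=K$, and $D$ is a PVD.
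\end{proof}

To globalize we need one property of PVDs, a variant of the well-known fact that their localizations at non-maximal primes are valuation rings \cite{HH}.

\begin{lemma}\label{lemma:DQ}
Suppose that $D_M$ is a PVD for all $M\in\Max(D)$, and let $Q$ be a non-maximal prime ideal of $D$. If the center of $W\in\Zar(D)$ contains $Q$, then $W\subseteq D_Q$.
\end{lemma}
\begin{proof}
Let $P$ be the center of $W$. Choose a maximal ideal $M\supseteq P$ and an element $y\in M\setminus Q$, and let $V$ be the valuation ring associated to $D_M$, so that $y\in\mm_V\subseteq D_M\subseteq D_P\subseteq D_Q$. Take $x\in W$. If $x\in V$, then $xy\in\mm_V$, and so $x\in D_Q$. If $x\notin V$, then $x^{-1}\in\mm_V\subseteq D_P\subseteq W$. In this case $x^{-1}$ is a unit of $W$, hence it is not in $PD_P$, and so $x\in D_P\subseteq D_Q$.
\end{proof}

\begin{prop}\label{prop:induction}
Suppose that $D_M$ is a PVD for all $M\in\Max(D)$, and let $\Delta\subseteq\Zar(D)$. If $\gamma(\Delta)$ is Noetherian and $\Delta\cap\gamma^{-1}(M)$ is Noetherian for all $M\in\Max(D)$, then $\Delta$ is Noetherian.
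\end{prop}
\begin{proof}
For $Z\subseteq\gamma(\Delta)$, write $\Delta_Z:=\Delta\cap\gamma^{-1}(Z)$. If $\Delta$ is not Noetherian, choose a closed subset $Z$ of $\gamma(\Delta)$ that is minimal such that $\Delta_Z$ is not Noetherian. Then $Z$ is nonempty and is not the union of two smaller closed sets, so $Q:=\bigcap_{P\in Z}P$ is a prime ideal. It is not maximal, as otherwise $\Delta_Z=\Delta\cap\gamma^{-1}(Q)$ would be Noetherian.

Let $C$ be a proper closed subset of $\Delta_Z$. Choose $W\in\Delta_Z\setminus C$ and a neighborhood $\B(x_1,\ldots,x_n)$ of $W$ that misses $C$. By Lemma \ref{lemma:DQ} all the $x_i$ lie in $D_Q$, and hence in $D[s^{-1}]$ for some $s\in D\setminus Q$. Thus no element of $C$ contains $s^{-1}$; in other words, $C\subseteq\Delta_{Z'}$, where $Z':=\{P\in Z\mid s\in P\}$. The set $Z'$ is closed, and it is smaller than $Z$ because $s\notin Q$. By the choice of $Z$, the space $C$ is Noetherian.

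So every proper closed subset of $\Delta_Z$ is Noetherian, and therefore so is $\Delta_Z$, a contradiction.
\end{proof}

\begin{teor}\label{teor:global}
Let $D$ be integrally closed in its quotient field.
\begin{enumerate}[(a)]
\item The space $\Zarmin(D)$ is Noetherian exactly when $\Max(D)$ and all the spaces $\Zarmin(D_M)$, for $M\in\Max(D)$, are Noetherian.
\item The space $\Zar(D)$ is Noetherian exactly when $\Spec(D)$ and all the spaces $\Zar(D_M)$, for $M\in\Max(D)$, are Noetherian.
\end{enumerate}
\end{teor}
\begin{proof}
Let $\Delta$ be $\Zarmin(D)$ in (a) and $\Zar(D)$ in (b). By Lemma \ref{lemma:center}, the other spaces named are the continuous image $\gamma(\Delta)$ and subspaces of $\Delta$, so the conditions are necessary. Conversely, if they hold, each $D_M$ is a PVD by Theorem \ref{teor:local}. The set $\Delta\cap\gamma^{-1}(M)$ equals $\Zarmin(D_M)$ in (a) and is contained in $\Zar(D_M)$ in (b), so Proposition \ref{prop:induction} applies.
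\end{proof}

We can now assemble the characterization.

\begin{teor}\label{teor:main}
Suppose that $D$ is integrally closed in $L$ and is not a field. For $\Zar(L|D)$ (respectively, $\Zarmin(L|D)$) to be Noetherian, it is necessary and sufficient that:
\begin{enumerate}[(a)]
\item\label{m:K} $L=K$;
\item\label{m:spec} $\Spec(D)$ (respectively, $\Max(D)$) is Noetherian;
\item\label{m:pvd} for each $M\in\Max(D)$, the ring $D_M$ is a PVD and $\Zar(L_M|F_M)$ is Noetherian, where $F_M\subseteq L_M$ is the residue field extension of $D_M$.
\end{enumerate}
\end{teor}
\begin{proof}
First assume that $L=K$ and that $D_M$ is a PVD, with associated valuation ring $V$. A ring $W\in\Zar(D)$ has center $M$ if and only if $\mm_W\supseteq MD_M=\mm_V$, that is, if and only if $W\subseteq V$. By \eqref{eq:residue} and Lemma \ref{lemma:center}, we get homeomorphisms
\begin{equation}\label{eq:fibers}
\begin{aligned}
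\gamma^{-1}(M)&\simeq\Zar(L_M|F_M),\\
\Zarmin(D)\cap\gamma^{-1}(M)&\simeq\Zarmin(L_M|F_M).
\end{aligned}
\end{equation}
By Section \ref{sect:field}, if one of these two spaces is Noetherian then so is the other.

Let $\Delta$ be $\Zar(L|D)$ (respectively, $\Zarmin(L|D)$). If $\Delta$ is Noetherian, then Lemma \ref{lemma:center} gives \ref{m:spec} and shows that each $\Zarmin(L|D_M)$ is Noetherian. Since $D_M$ is integrally closed in $L$ and is not a field, Theorem \ref{teor:local} gives \ref{m:K} and shows that $D_M$ is a PVD. The rest of \ref{m:pvd} follows from \eqref{eq:fibers}.

Conversely, suppose that the three conditions hold. Then $\gamma(\Delta)$ is Noetherian by \ref{m:spec}, and each $\Delta\cap\gamma^{-1}(M)$ is Noetherian by \eqref{eq:fibers}. By Proposition \ref{prop:induction}, $\Delta$ is Noetherian.
\end{proof}

By Section \ref{sect:field}, the requirement on $F_M\subseteq L_M$ in \ref{m:pvd} says that this extension is either algebraic, or of transcendence degree $1$ with each element of $L_M$ having finitely many poles. Since $\Zar(L|D)$ does not change when $D$ is replaced by its integral closure in $L$, Theorem \ref{teor:main} and Section \ref{sect:field} together cover every pair $D\subseteq L$.

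\end{document}
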